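\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Safe adaptive importance sampling:\\ the exact range of the mixture weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{Safe adaptive importance sampling} draws each particle from a mixture of a weighted kernel estimate of the target and a heavy-tailed density, whose share $\lambda_n$ tends to zero. This paper determines how fast $\lambda_n$ may vanish. When the tuning parameters are powers of $n$, necessary and sufficient conditions are given for two properties to hold over a smoothness class of targets: (i) the usual uniform convergence rate of the kernel estimate; (ii) the central limit theorem with oracle variance, with or without subsampling. For twice differentiable targets and the bandwidth $n^{-1/(d+4)}$, both hold with $\lambda_n=n^{-\alpha}$ if and only if $\alpha<4/(d+4)$, twice the bound of Delyon and Portier. The central limit theorem is also extended, again with an exact range, to every integrand that has a finite variance under the target.
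\end{abstract}

\section{Introduction}

Adaptive importance sampling estimates integrals $\int gf$ against a \textit{target} density $f$ on $\R^d$ by drawing particles from a sequence of densities $(q_k)_{k\ge0}$, the \textit{policy}, which is learnt during the run. Policies based on kernel smoothing go back to \cite{west}, \cite{givens} and \cite{zhang}. They can overlook parts of the target, and the usual protection is a defensive mixture \citep{hesterberg,owen}.

\cite{dp} combined these ideas in \textit{safe adaptive importance sampling} (SAIS), where $q_n$ mixes a kernel estimate $f_n$ of bandwidth $h_n$ with a share $\lambda_n\to0$ of a heavy-tailed density $q_0$. Let $a_n=(\log n/(nh_n^d))^{1/2}$. For twice differentiable targets, and provided that
\begin{equation}\label{eq:old}
a_n+h_n^4\ll\lambda_n^{1+\epsilon}\qquad\text{for some }\epsilon>0,
\end{equation}
they proved that $f_n\to f$ uniformly at the rate $a_n+h_n^2$. They also proved a central limit theorem (CLT) for every $g\in L^2(q_0)$, with the variance of an \textit{oracle} that samples from $f$.

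Later work has dealt with variants that use tempered weights. \cite{korba} proved uniform consistency. For a recursive variant, \cite{bianchi} gave locally uniform consistency, and a CLT for integrands supported in a compact set on which $f$ is bounded below. Both papers ask less of the target than \cite{dp}, and both require $a_n^2\ll\lambda_n$, which makes the safe draws alone visit every cell of side $h_n$ in the bulk of $f$. \cite{akw} bound the error of a two-stage scheme in which the kernel estimate is built from an external sample. None of these works shows that its condition on $\lambda_n$ is necessary.

The present paper finds the exact conditions. Let $\lambda_n\asymp n^{-\alpha}$, $h_n\asymp n^{-\beta}$ and $\gamma=1-d\beta$. Under the assumptions of \cite{dp}, with a kernel that is positive at the origin, the results for standard SAIS are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
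\begin{tabular}{lll}
\toprule
Property & Range given by \eqref{eq:old} & Exact range\\
\midrule
rate $a_n+h_n^2$ & $\alpha<\min(\gamma/2,4\beta)$ & $\alpha<\gamma+\frac d{d+2}\big(\min(2\beta,\gamma)-\frac\gamma2\big)_+$\\
CLT on $L^2(q_0)$ & $\alpha<\min(\gamma/2,4\beta)$ & $\alpha<\min\big(\frac4{d+4},\frac{2(d+2)\gamma}{d+4},\frac{4d\beta}{(d-2)_+}\big)$\\
CLT on $L^2(f)$ & not covered & $\alpha<\min(2\beta,\gamma)$\\
\bottomrule
\end{tabular}
\end{center}
On the boundary of each range and beyond it, the property fails for some infinitely differentiable target, even with a Gaussian kernel and a Student density $q_0$. In the last two rows, the rate $\sqrt n$ itself is then lost. The exact ranges of the CLT are also obtained for every degree of smoothness and for the subsampling version of SAIS.

When $\beta>1/(d+4)$, the first two ranges extend past $\alpha=\gamma$, the limit set by $a_n^2\ll\lambda_n$. This comes from a mechanism that the earlier proofs do not use. A safe draw needs only to discover a region, after which the kernel component spreads over it from cell to cell. We bound the speed of this spreading from both sides. The passage from bounds on $f/q_n$ to limit theorems follows the martingale method of \cite{dp}.

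Section \ref{sec:algo} recalls the algorithms. The results are stated in Section \ref{sec:main} and discussed in Section \ref{sec:comments}. Sections \ref{sec:prelim} and \ref{sec:upper} prove the positive statements, and Section \ref{sec:lower} proves the converses.

\section{The SAIS framework}\label{sec:algo}

\subsection{Background}

The target is $f=f_U/\int f_U$, where only $f_U$ can be evaluated. Given the past, the particle $X_{k+1}$ has density $q_k$, and its weight is $W_{k+1}=f_U(X_{k+1})/q_k(X_{k+1})$. Set
\[
S_n(A)=\sum_{k=1}^nW_k\ind_A(X_k),\qquad S_n=S_n(\R^d),\qquad P_n(A)=S_n(A)/S_n .
\]
Let $K$ be a density and $K_h=h^{-d}K(\cdot/h)$. The estimates of $\int gf$ and of $f$ are
\[
I_n(g)=\int g\,dP_n,\qquad f_n=K_{h_n}*P_n .
\]
They do not depend on the scale of $f_U$, so we take $f_U=f$. We write $\tilde f_n=K_{h_n}*f$.

\subsection{Standard and subsampling SAIS}

Both algorithms start from $q_0$ and use
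\begin{equation}\label{eq:policy}
q_k=(1-\lambda_k)\,K_{h_k}*P_k^\circ+\lambda_kq_0,\qquad k\ge1 .
\end{equation}
In \textit{standard SAIS}, $P_k^\circ=P_k$. In \textit{subsampling SAIS}, $P_k^\circ$ is the empirical measure of $\ell_k$ independent draws from $P_k$, renewed at each step. As long as $S_k=0$, we put $P_k=P^\circ_k=0$ and $q_k=q_0$.

Let $\mathcal F_k$ be generated by all the draws made up to the construction of $q_k$. Let $\mathcal F_k^-$ be the same without the $k$-th subsample. If $q_0$ dominates $f$, then for any $\mathcal F_k$-measurable function $\phi\ge0$ and any Borel set $A$,
\begin{equation}\label{eq:unbiased}
\E[W_{k+1}\phi(X_{k+1})\mid\mathcal F_k]=\int\phi f,\qquad \E[P_k^\circ(A)\mid\mathcal F_k^-]=P_k(A).
\end{equation}

\section{Asymptotics of SAIS}\label{sec:main}

\subsection{Assumptions}

We write $u_n\ll v_n$ for $u_n=o(v_n)$, $u_n\lesssim v_n$ for $u_n=O(v_n)$, and $u_n\asymp v_n$ when $u_n\lesssim v_n\lesssim u_n$. Balls are closed, $|A|$ is the volume of $A$, and the positive constants $c,C$ may change from line to line.

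\begin{itemize}
\item[(H1)] There are $s,c_f>0$ such that $f(x')\ge f(x)/2$ whenever $\|x'-x\|\le c_ff(x)^{1/s}$.
\item[(H2)] For each $\theta\in(0,1]$, $f^\theta\le c_\theta q_0$ for some constant $c_\theta$. Moreover $q_0(x)\le C(1+\|x\|)^{-c}$.
\item[(H3)] The density $K$ is Lipschitz and centered, has a finite second moment, and satisfies $K(u)\le C(1+\|u\|)^{-c}$ and $K(0)>0$.
\item[(H4)] The sequence $\lambda_n\in(0,1]$ is nonincreasing, $\lambda_n\to0$, $h_n\to0$ and $1\le\ell_n\le n$. Uniformly in $n/2\le m\le n$, $h_m\asymp h_n$ and $\ell_m\asymp\ell_n$.
\end{itemize}

Assumptions (H2) and (H3) are those of \cite{dp}, except for $K(0)>0$, which is discussed in Section \ref{sec:comments}. Their smoothness assumption is
\begin{itemize}
\item[(H1$'$)] $f$ is of class $C^2$ and its Hessian is bounded.
\end{itemize}
It implies (H1) with $s=2$, by Taylor's formula and the classical inequality $\|\nabla f\|^2\le2f\sup\|\nabla^2f\|$ for nonnegative functions. Assumption (H1) also holds if $f$ is H\"older of order $s\le1$, or if $f^{1/s}$ is Lipschitz.

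The exact ranges are stated for power sequences:
\begin{itemize}
\item[(H5)] $\lambda_n\asymp n^{-\alpha}$, $h_n\asymp n^{-\beta}$ and $\ell_n\asymp n^\delta$, with $\alpha\in(0,1)$, $\beta\in(0,1/d)$ and $\delta\in(0,1]$. We put $\gamma=1-d\beta$.
\end{itemize}
The converses are proved for every pair $(q_0,K)$ such that
\begin{itemize}
\item[(H6)] $q_0(x)\asymp(1+\|x\|)^{-\nu}$ on $\R^d$ for some $\nu>d$, and $K(u)\le Ce^{-c\|u\|}$.
\end{itemize}

\subsection{A preliminary result}

Define $r_n=(\log n/(n\lambda_n))^{1/d}$, the order of the largest gaps between safe draws. Let
\[
b_n=r_n^s+\Big(\frac{a_nr_n}{h_n}\Big)^2
\]
for standard SAIS, and
\[
b_n=r_n^s+\Big(\frac{a_nr_n}{h_n}\Big)^2+\Big(\frac{\log n}{\ell_n}\Big)^{s/(d+s)}+\frac{\log n}{\ell_nh_n^d}\Big(1+\frac{r_n}{h_n}\Big)
\]
for subsampling SAIS. The next lemma, proved in Section \ref{sec:prelim}, says that the policy has reached every point where the target is somewhat larger than $b_n$. It allows $r_n$ to be much larger than $h_n$.

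\begin{lemma}[coverage]\label{lem:cover}
Assume (H1)--(H4) and $b_n\to0$, and let $\eta\in(0,1)$. For either algorithm there is $c>0$ such that, almost surely, for all large $n$ and all $x$,
\[
f(x)\ge b_n^{1-\eta}\quad\Longrightarrow\quad q_n(x)\ge c\,f(x)\min\big(1,f(x)^{d/s}h_n^{-d}\big).
\]
\end{lemma}

\subsection{Main results}

We begin with the kernel estimate.

\begin{theorem}[uniform convergence rate]\label{th:unif}
Consider standard SAIS under (H3)--(H5), and put
\[
\zeta=\min(2\beta,\gamma)-(1+2/d)(\alpha-\gamma).
\]
\begin{itemize}
\item[(i)] If $\zeta>0$ and (H1$'$), (H2) hold, then for every $\eta>0$, almost surely,
\[
\|f_n-f\|_\infty=O\big(a_n+h_n^2+n^{-\zeta+\eta}\big).
\]
\item[(ii)] If $\alpha\ge\gamma$ and (H6) holds, then some $C^\infty$ target satisfying (H1$'$), (H2) has
\[
\limsup_n\,\PP\big(\|f_n-f\|_\infty\ge n^{-\max(\zeta,0)}\log n\big)>0 .
\]
\end{itemize}
\end{theorem}

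Under (H6), therefore, $f_n$ is uniformly consistent for all such targets if and only if $\zeta>0$. It attains the rate $a_n+h_n^2$ for all of them if and only if $\zeta>\min(2\beta,\gamma/2)$, which is the first row of the table.

We turn to the integral estimates, and to the property
\begin{equation}\label{eq:clt}
\sqrt n\Big(I_n(g)-\int gf\Big)\leadsto\mathcal N\Big(0,\int g^2f-\Big(\int gf\Big)^2\Big).
\end{equation}

\begin{theorem}[asymptotic normality]\label{th:clt}
Consider either algorithm under (H1)--(H4), and let $\epsilon>0$.
\begin{itemize}
\item[(i)] If $b_n^2\ll\lambda_n^{1+\epsilon}$ and $h_n^{2sd}\ll\lambda_n^{d-s+\epsilon}$, then \eqref{eq:clt} holds for every $g\in L^2(q_0)$.
\item[(ii)] If $b_n+h_n^s\ll\lambda_n^{1+\epsilon}$, then \eqref{eq:clt} holds for every $g\in L^2(f)$.
\end{itemize}
\end{theorem}

For power sequences these conditions are also necessary. With the convention $1/0=\infty$, define for standard SAIS
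\begin{equation}\label{eq:alpha}
\alpha_{q_0}=\min\Big\{\frac{2s}{d+2s},\ \frac{2(d+2)\gamma}{d+4},\ \frac{2sd\beta}{(d-s)_+}\Big\},\qquad \alpha_f=\min\{s\beta,\gamma\}.
\end{equation}
For subsampling SAIS, put $\alpha_f=\min\{s\beta,\delta-d\beta\}$ and add to the minimum defining $\alpha_{q_0}$ the three terms
\[
\frac{2s\delta}{d+s},\qquad 2(\delta-d\beta),\qquad \frac{2\gamma+2d(\delta-d\beta)}{d+2}.
\]
The subscripts only name the class of integrands: both thresholds depend on $(d,s,\beta,\delta)$ alone.

\begin{theorem}[exact range]\label{th:exact}
Consider either algorithm under (H3)--(H5). Fix $s>0$, and let $\varphi$ stand for $q_0$ or for $f$.
\begin{itemize}
\item[(i)] If $\alpha<\alpha_\varphi$, then \eqref{eq:clt} holds for every target satisfying (H1), (H2) and every $g\in L^2(\varphi)$.
\item[(ii)] If $\alpha\ge\alpha_\varphi$ and (H6) holds, there are a target satisfying (H1), (H2) and a function $g\in L^2(\varphi)$ such that $\sqrt n(I_n(g)-\int gf)$ is not bounded in probability. When $s=2$, the target can be taken $C^\infty$ and satisfying (H1$'$).
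\end{itemize}
\end{theorem}

\section{Comments on the main results}\label{sec:comments}

\paragraph{The three obstructions}
For integrands in $L^2(q_0)$, the safe component suffices wherever $f$ is below about $\lambda_n^{1/2}$. The kernel component must handle the modes of larger height, and each term of $\alpha_{q_0}$ in \eqref{eq:alpha} marks one way in which it can fail. In order: a mode is never discovered; it is discovered but filled too slowly; it is so much narrower than $h_n$ that smoothing flattens it.

\paragraph{Choice of $(\lambda_n,h_n,\ell_n)$}
Take $s=2$ and $\beta=1/(d+4)$. Then $\alpha_{q_0}=4/(d+4)$, and no other bandwidth gives a larger value. Subsampling leaves this threshold unchanged exactly when $\delta\ge(d+2)/(d+4)$. For standard SAIS, $\alpha_f=2/(d+4)$. Thus, at this bandwidth, the whole range \eqref{eq:old} yields the CLT under the oracle's own condition $\int g^2f<\infty$.

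\paragraph{Very smooth targets}
If $f$ is a finite Gaussian mixture, $f^{1/s}$ is Lipschitz for every $s$, and (H2) holds with a Student density $q_0$. Standard SAIS then satisfies \eqref{eq:clt} on $L^2(f)$ when $\alpha<\gamma$, and on $L^2(q_0)$ when $\alpha<\min\{1,2(d+2)\gamma/(d+4)\}$.

\paragraph{Choice of the kernel}
The condition $K(0)>0$, also used by \cite{bianchi}, holds for all the usual kernels. It cannot be dropped. If $K$ vanishes near the origin, the conclusion of Theorem \ref{th:exact}(ii) for $\varphi=q_0$ holds as soon as $\alpha\ge2s\beta$; see the end of Section \ref{sec:lowerclt}.

\paragraph{Scope of the converses}
They concern the worst target and the worst integrand in each class. A given target, a bounded integrand or a kernel with polynomial tails may tolerate a smaller $\lambda_n$. The thresholds for those cases are not determined here.

\section{Proof of the preliminary result}\label{sec:prelim}

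We use the inequality of \cite{freedman} in the following form. If $Y_1,\dots,Y_n$ are martingale increments with $|Y_i|\le m$ and $\sum_i\E[Y_i^2\mid\mathcal F_{i-1}]\le v$, then
\begin{equation}\label{eq:freedman}
\PP\Big(\Big|\sum_{i=1}^nY_i\Big|\ge z\Big)\le2\exp\Big(-\frac{z^2}{2(v+mz/3)}\Big),\qquad z\ge0.
\end{equation}
For $i\le n$, both $W_i$ and $\E[W_i^2\mid\mathcal F_{i-1}]$ are at most $c_1/\lambda_n$ by (H2). Hence \eqref{eq:freedman} and the Borel--Cantelli lemma give
\begin{equation}\label{eq:lln}
S_n/n\to1\quad\text{a.s., whenever }n\lambda_n\gg\log n .
\end{equation}

\subsection{A one-sided inequality}

The following bound says that a set collects a fixed fraction of its due weight as soon as it is sampled often enough. It needs no upper bound on the weights.

\begin{lemma}\label{lem:exp}
Let $f\ge y>0$ on a set $Q$, let $\mu>0$, and let $0\le u<v$ be integers. Then
\[
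\PP\Big(q_i\ge\mu\text{ a.e.\ on $Q$ for all }u\le i<v,\ \ S_v(Q)<\tfrac14(v-u)y|Q|\Big)\le e^{-(v-u)\mu|Q|/4}.
\]
\end{lemma}

\begin{proof}
Let $G_i\in\mathcal F_i$ be the event that $q_i\ge\mu$ a.e.\ on $Q$. Since $1-e^{-z}\ge\min(z,1)/2$, we have on $G_i$
\[
1-\E\big[e^{-(\mu/y)W_{i+1}\ind_Q(X_{i+1})}\mid\mathcal F_i\big]=\int_Qq_i\big(1-e^{-\mu f/(yq_i)}\big)\ge\frac12\int_Q\min(\mu f/y,q_i)\ge\frac{\mu|Q|}2 .
\]
Successive conditioning gives $\E[e^{-(\mu/y)S_v(Q)}\prod_{u\le i<v}\ind_{G_i}]\le e^{-(v-u)\mu|Q|/2}$. Markov's inequality concludes.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cover}}

For standard SAIS, every condition below that involves $\ell_i$ is to be ignored. Since $(r_n/h_n)^d=a_n^2/\lambda_n\ge a_n^2$, the assumption $b_n\to0$ implies $r_n\to0$ and $a_n\to0$. In particular \eqref{eq:lln} holds, and for large $n$ we have $h_n\ge n^{-1/d}$ and $b_n\ge n^{-s/d}$.

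\paragraph{A good event}
Let $\mathcal Q_n$ be the family of dyadic cubes of side at least $n^{-2}$ on which $f\ge n^{-s/d}/2$. Its size is polynomial in $n$, because $\int f=1$. Apply Lemma \ref{lem:exp}, Chernoff's bound $\PP(\mathrm{Bin}(\ell,p)<\ell p/2)\le e^{-\ell p/8}$, a union bound and the Borel--Cantelli lemma. For a large constant $A$, almost surely, for all large $n$ and all $Q\in\mathcal Q_n$:
\begin{itemize}
\item[(a)] $S_n\le2n$;
\item[(b)] if $0\le u<v\le n$ and $q_i\ge A\log n/((v-u)|Q|)$ on $Q$ for all $u\le i<v$, then $S_v(Q)\ge\frac14(v-u)|Q|\inf_Qf$;
\item[(c)] if $i\le n$ and $\ell_iP_i(Q)\ge A\log n$, then $P_i^\circ(Q)\ge P_i(Q)/2$.
\end{itemize}
The rest of the proof is deterministic.

Choose $\kappa>0$ with $K\ge\kappa$ on $B(0,\kappa)$. Choose a dyadic length $H\asymp h_n$ with $2\sqrt d\,H\le\kappa h_i$ for $n/2\le i\le n$. Call two cubes \textit{neighbours} if their closures meet. By (a), (c) and \eqref{eq:policy}, if $Q,Q'\in\mathcal Q_n$ are neighbours of side at most $H$, and $n/2\le i\le n$, then
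\begin{equation}\label{eq:transfer}
S_i(Q)\ge w\ \text{ and }\ \ell_iw\ge2An\log n\quad\Longrightarrow\quad q_i\ge\frac{cw}{nh_n^d}\ \text{ on }Q' .
\end{equation}

\paragraph{Choice of the cubes}
Fix $x$ with $y:=f(x)\ge b_n^{1-\eta}$. All estimates below are uniform in $x$. Let $Q_0$ be the largest dyadic cube containing $x$ with diameter at most $c_fy^{1/s}$. Put $\theta=\eta/(s+2)$. By (H1) and (H2), we have $f\ge y/2$ and $q_i\ge c'\lambda_ny^\theta$ on $Q_0$ for all $i\le n$, with a constant $c'>0$.

Let $Q_1$ be the smallest dyadic cube containing $x$ with $c'\lambda_ny^\theta|Q_1|\,n/2\ge A\log n$. Its side is $R\asymp r_ny^{-\theta/d}$. Since $y$ is bounded and $y^{1+\eta}\gg b_n$, the definition of $b_n$ gives
\begin{equation}\label{eq:margins}
R^s\ll y,\qquad \Big(\frac{a_nR}H\Big)^2\ll y,\qquad \ell_ny^{1+d/s}\gg\log n,\qquad \frac{\ell_nh_n^dy}{1+R/H}\gg\log n .
\end{equation}
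The first relation gives $Q_1\subset Q_0$. Let $Q$ be the largest dyadic cube of side at most $H$ such that $x\in Q\subset Q_0$. Then $|Q|\asymp\min(h_n^d,y^{d/s})$. All the cubes used below belong to $\mathcal Q_n$. It suffices to show that
\begin{equation}\label{eq:goal}
S_n(Q)\ge ny|Q|/32 .
\end{equation}
Indeed $\ell_ny|Q|\gg\log n$ by \eqref{eq:margins}, so \eqref{eq:transfer} with $Q'=Q$ and $i=n$ then gives $q_n(x)\ge cy|Q|/h_n^d$, as required.

If $R\le H$, then $Q_1\subset Q$, and \eqref{eq:goal} follows from (b) with $(u,v)=(0,n)$.

\paragraph{Propagation}
Suppose now that $N:=R/H>1$, so that $Q$ has side $H$ and lies in $Q_1$. Let $m=\lceil n/2\rceil$. By (b), $S_m(Q_1)\ge my|Q_1|/8$. Hence some dyadic cube $Q^0\subset Q_1$ of side $H$ has $S_m(Q^0)\ge myH^d/8$. Join it to $Q$ by a chain $Q^0,Q^1,\dots,Q^N=Q^{N+1}=Q$ of neighbouring dyadic cubes of side $H$ in $Q_1$, repetitions being allowed.

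Put $\tau=\lfloor n/(8N)\rfloor$ and $w=\tau yH^d/8$. The second relation in \eqref{eq:margins} implies $N^2\ll n$, so $\tau\asymp n/N$ and $w\asymp nh_n^dy/N$. We show by induction that
\[
S_{m+k\tau}(Q^k)\ge w,\qquad 0\le k\le N .
\]
This holds for $k=0$. Suppose that it holds for $k$. The last relation in \eqref{eq:margins} allows us to apply \eqref{eq:transfer}, so
\[
q_i\ge cy/N\quad\text{on }Q^{k+1},\qquad m+k\tau\le i\le n .
\]
By the second relation, $y/N\gg Na_n^2\asymp\log n/(\tau H^d)$. Thus (b) applies to $Q^{k+1}$ on any interval of length at least $\tau$ within $[m+k\tau,n]$. For $k<N$ this gives the induction step. For $k=N$ we use the interval $[m+N\tau,n]$, whose length is at least $n/4$, and obtain \eqref{eq:goal}. \qed

\section{Proofs of the limit theorems}\label{sec:upper}

As in \cite{dp}, we separate the points where $f$ is small, which are handled by (H2), from the others. For the latter we now have Lemma \ref{lem:cover}.

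\subsection{Proof of Theorem \ref{th:clt}}

Set $(\varphi,t)=(q_0,1/2)$ in case (i) and $(\varphi,t)=(f,1)$ in case (ii). In both cases $b_n\to0$.

\paragraph{Domination}
We first show that there is an almost surely finite $M$ such that
\begin{equation}\label{eq:dom}
f^2\le Mq_n\varphi\qquad\text{for all }n\ge0 .
\end{equation}
By (H2), only large $n$ need be considered. Take $\eta>0$ with $(1+\epsilon)(1-\eta)^2\ge1$ and $d/(1-\eta)\le d+\epsilon$. Let $y=f(x)>0$.

If $y\le\lambda_n^{t/(1-\eta)}$, use $q_n\ge\lambda_nq_0$ and $q_0(x)\ge y^\eta/c_\eta$. They give
\[
\frac{y^2}{q_n(x)\varphi(x)}\le\frac{Cy^{(1-\eta)/t}}{\lambda_n}\le C .
\]
Otherwise $y\ge b_n^{1-\eta}$, and Lemma \ref{lem:cover} applies. In case (ii) we also have $y\ge h_n^s$, so $q_n(x)\ge cy$. In case (i),
\[
\frac{y^2}{q_n(x)q_0(x)}\le Cy^{1-\eta}\max(1,h_n^dy^{-d/s})\le C+C\big(h_n^{2sd}\lambda_n^{s-d/(1-\eta)}\big)^{1/(2s)},
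\]
which is bounded. This proves \eqref{eq:dom}.

\paragraph{Convergence of the policy}
Let
\[
Z_n(x)=\sum_{i=1}^n\big\{W_iK_{h_n}(x-X_i)-\tilde f_n(x)\big\},
\]
so that
\begin{equation}\label{eq:decomp}
f_n-\tilde f_n=\big(Z_n-(S_n-n)\tilde f_n\big)/S_n .
\end{equation}
Fix $x$ and $m$. Multiply the $i$-th term of $Z_n(x)$ by the indicator of $\{f^2\le mq_{i-1}\varphi\text{ a.e.}\}$. The resulting martingale equals $Z_n(x)$ on $\{M\le m\}$, and its variance is $O(nh_n^{-d})=o(n^2)$. With \eqref{eq:lln}, this shows that $f_n(x)-\tilde f_n(x)\to0$ in probability.

Under subsampling, the variance of $K_{h_n}*P_n^\circ(x)$ given $\mathcal F_n^-$ is at most $\|K\|_\infty f_n(x)/(\ell_nh_n^d)$, and $\ell_nh_n^d\to\infty$. For both algorithms, then, $q_n(x)-\tilde f_n(x)\to0$ in probability. Now
\[
\frac12\int|q_n-f|=\int(f-q_n)_+\le\int|f-\tilde f_n|+\int\min\big(f,|\tilde f_n-q_n|\big).
\]
The first term tends to zero because $h_n\to0$. The mean of the second tends to zero by dominated convergence. Hence $\int|q_n-f|\to0$ in probability.

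\paragraph{Conclusion}
We may assume $\int gf=0$. By \eqref{eq:lln}, it suffices to treat $n^{-1/2}\sum_{i\le n}W_ig(X_i)$, a normalized square-integrable martingale. By \citet[Corollary 3.1]{hall}, it converges to $\mathcal N(0,V)$ if its conditional variances sum to $V+o_\PP(1)$ and the conditional Lindeberg condition holds.

The conditional variance of $W_{i+1}g(X_{i+1})$ is $V_i=\int g^2f^2/q_i$, and the integrand is at most $Mg^2\varphi$. Every subsequence has a further subsequence along which, almost surely, $q_i\to f$ a.e. So $V_i\to V:=\int g^2f$ in probability. On $\{M\le m\}$ the $V_i$ are bounded, so $\E[|V_i-V|\ind_{\{M\le m\}}]\to0$. Averaging over $i$ and letting $m\to\infty$ gives $n^{-1}\sum_{i<n}V_i\to V$ in probability.

Finally, by \eqref{eq:dom}, the Lindeberg sum at level $z>0$ is at most
\[
M\int g^2\varphi\,\ind\big\{f>0,\ M|g|\varphi>z\sqrt n\,f\big\},
\]
which tends to zero almost surely. \qed

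\subsection{Proof of Theorem \ref{th:exact}(i)}\label{sec:translate}

Keep the notation $(\varphi,t)$ and put $r=(n\lambda_n)^{-1/d}$. Under (H5), the hypothesis of Theorem \ref{th:clt} holds for some $\epsilon>0$ if and only if none of the following relations holds:
\begin{align*}
&\text{(F1)}\quad\lambda_n^t\lesssim r^s, &&\text{(F4)}\quad\ell_n\lambda_n^t\min(h_n^d,\lambda_n^{td/s})\lesssim1,\\
&\text{(F2)}\quad\lambda_n^t\lesssim r^2/(nh_n^{d+2}), &&\text{(F5)}\quad\ell_n\lambda_n^th_n^{d+1}\lesssim r.\\
&\text{(F3)}\quad\lambda_n^{t(1+d/s)}\lesssim\lambda_nh_n^d,
\end{align*}
Here (F4) and (F5) concern subsampling only. For $t=1/2$, comparing exponents gives exactly $\alpha<\alpha_{q_0}$. For $t=1$, the negations of (F1)--(F3) read
\[
\alpha<\frac s{d+s},\qquad\alpha<\gamma,\qquad\alpha<s\beta,
\]
and those of (F4), (F5) read
\[
\alpha<\delta-d\beta,\qquad\alpha<\frac{s\delta}{d+s},\qquad\alpha<\delta-d\beta+\frac{\gamma-\alpha}d .
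\]
They reduce to $\alpha<\alpha_f$, since $s\delta/(d+s)$ is a convex combination of $s\beta$ and $\delta-d\beta$, also for $\delta=1$. Thus $\alpha<\alpha_\varphi$ if and only if none of (F1)--(F5) holds, and Theorem \ref{th:clt} applies in that case. \qed

\subsection{Proof of Theorem \ref{th:unif}(i)}

Here $s=2$ and $b_n=n^{-\rho_0+o(1)}$, where
\begin{equation}\label{eq:rho}
\rho_0=\min(2\beta,\gamma)-2(\alpha-\gamma)/d=\zeta+\alpha-\gamma .
\end{equation}
The assumption $\zeta>0$ implies $\rho_0>0$, whatever the sign of $\alpha-\gamma$. Put $\rho=\min(\rho_0,2\beta)$.

For any $\theta\in(0,1)$, Lemma \ref{lem:cover} gives $q_i\ge cf$ on $\{f\ge i^{-\rho+\theta}\}$, almost surely for large $i$. Elsewhere we use $f/q_i\le Cf^{1-\theta}/\lambda_i$ and $f^2/(q_iq_0)\le Cf^{2-2\theta}/\lambda_i$. Given $\eta>0$, take $\theta$ small. There is then an almost surely finite $M$ such that, for all $0\le i<n$,
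\[
f/q_i\le Mw_n,\qquad f^2/q_i\le Mv_nq_0,\qquad\text{where }w_n=1+n^{\alpha-\rho+\eta},\quad v_n=1+n^{\alpha-2\rho+\eta}.
\]

As before, keep only those increments of $Z_n(x)$ for which these bounds hold with a fixed $m$ in place of $M$. They are $O(w_nh_n^{-d})$, and their conditional variances sum to $O(nv_nh_n^{-d})$. Apply \eqref{eq:freedman} on a grid of mesh $n^{-3}$ in $B(0,n^A)$, and use the Borel--Cantelli lemma. The function $Z_n$ is Lipschitz with constant $O(nh_n^{-d-1})=O(n^3)$. Letting $m\to\infty$, we obtain for every $A$, almost surely,
\[
\sup_{\|x\|\le n^A}|Z_n(x)|/n=O(e_n),\qquad e_n=a_nv_n^{1/2}+a_n^2w_n .
\]
In the same way $|S_n-n|/n=O(e_n)$. Taylor's formula and (H3) give $\|\tilde f_n-f\|_\infty=O(h_n^2)$. By \eqref{eq:decomp}, $|f_n-f|=O(e_n+h_n^2)$ uniformly on $B(0,n^A)$.

Outside this ball, use $W_i\le Cq_0(X_i)/\lambda_n$, which follows from (H2) with $\theta=1/2$. Splitting the particles at the radius $n^A/2$ gives
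\[
f_n(x)\le\sup_{\|u\|\ge n^A/2}K_{h_n}(u)+\frac{Cn}{S_n\lambda_nh_n^d}\sup_{\|u\|\ge n^A/2}q_0(u),\qquad\|x\|>n^A .
\]
For large $A$, both this bound and $f(x)$ are $O(1/n)$.

It remains to note that
\[
e_n\lesssim a_n+n^{-\rho+2\eta}\big(n^{(\alpha-\gamma)/2}+n^{\alpha-\gamma}\big).
\]
If $\alpha<\gamma$, then $\rho\ge\min(2\beta,\gamma)$, so $e_n\lesssim a_n+h_n^2$ for small $\eta$. If $\alpha\ge\gamma$, then $\rho=\rho_0$ and $e_n\lesssim a_n+n^{-\zeta+2\eta}$. \qed

\section{Proofs of the converses}\label{sec:lower}

Assume (H3)--(H6). We exhibit sets that have received too little weight at time $n$, in the spirit of the lower bound of \cite{chatterjee} for a fixed proposal.

\subsection{A family of targets}

Let $n$ run over $\mathcal T=\{2^{4^k}:k\ge k_0\}$, with $k_0$ large. All limits in this section are taken along $\mathcal T$. Put $L=\log n$, choose $x_n$ with $\|x_n\|=e^{\sqrt L}$, and set $\omega=\|x_n\|^{-\nu}$. Then
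\[
\omega=n^{-o(1)},\qquad \omega L^A\to0\ \text{ for every }A,\qquad q_0\asymp\omega\ \text{ on }\Gamma:=B(x_n,\|x_n\|/2).
\]
Fix a $C^\infty$ function $\psi$ with $\ind_{B(0,1)}\le\psi\le\ind_{B(0,2)}$. Given heights $0<y_n\le n^{-c}$, define
\begin{equation}\label{eq:target}
f(x)=c_*\psi(x)^s+\sum_{n\in\mathcal T}y_n\,\psi\big((x-x_n)/y_n^{1/s}\big)^s,
\end{equation}
where $c_*>0$ makes $\int f=1$. The supports are disjoint, so $f^{1/s}$ is Lipschitz and (H1) holds. For $s=2$, $f$ is $C^\infty$ and satisfies (H1$'$). Assumption (H2) holds because $y_n^\theta/\omega\to0$ for every $\theta>0$.

From now on $y=y_n$, and \textit{the bump} means $B(x_n,2y^{1/s})$. The target vanishes on the rest of $\Gamma$.

\paragraph{Seeds and warm points}
Generate $X_{i+1}$ as the mixture \eqref{eq:policy} suggests. Either it is drawn from $q_0$, or it equals $Y+h_iU$, with a \textit{parent} $Y\sim P_i^\circ$ and an independent $U\sim K$. Call $X_{i+1}$ a \textit{seed} if it is drawn from $q_0$ or if $\|U\|>L^2$. Call a point $x$ \textit{warm at time $i$} if $P_i^\circ(B(x,L^2h_i))>0$.

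A particle that is not a seed lands at a warm point. If it lands in the bump, its parent is in the bump too. In particular, the first particle to enter the bump is a seed.

Let $m_0$ be the power of two in $[L,2L)$. Let $\sigma$ be the first time $i$ at which either $i\le m_0$ and $X_i$ lies in the bump, or $i\ge m_0$ and $S_i<i/2$. For $i\le n$, jumps with $\|U\|>L^2$ contribute a density of at most $Ch_i^{-d}e^{-cL^2}\ll\omega\lambda_n$. On the bump, the conditional density of the seeds is therefore at most
\begin{equation}\label{eq:seeddensity}
C\omega\quad\text{if }i<m_0,\qquad\qquad C\omega\lambda_i\quad\text{if }m_0\le i<\min(n,\sigma).
\end{equation}
The first bound and \eqref{eq:lln} show that $\PP(\sigma<\infty)\to0$. Summing over $i$, for any subset $B$ of the bump,
\begin{equation}\label{eq:seeds}
\PP\big(X_{i+1}\text{ is a seed in $B$ for some }i<\min(n,\sigma)\big)\le C\omega n\lambda_n|B|,
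\end{equation}
where $C$ does not depend on the heights. We shall also use that
\begin{equation}\label{eq:norm}
P_i(A)\le2S_i(A)/i\qquad\text{for }A\subset\Gamma\text{ and }1\le i<\sigma .
\end{equation}

\subsection{How far the particles spread}

Put $p_i(x)=\PP(\sigma>i,\ x\text{ is warm at time }i)$. Part (iii) of the next lemma limits the speed of the propagation used in Section \ref{sec:prelim}. Its proof is a first-moment bound of the kind used for random growth models \citep{richardson}.

\begin{lemma}\label{lem:warm}
The following statements hold uniformly in $i<n$ and in $x$ in the bump.
\begin{itemize}
\item[(i)] $p_i(x)\le C\omega n\lambda_ny^{d/s}$, where $C$ does not depend on the heights.
\item[(ii)] Under subsampling, $p_i(x)\le C\ell_iy\min(L^2h_i,y^{1/s})^d$ for $i\ge1$.
\item[(iii)] Let $D_m=h_m(mh_m^dy)^{1/2}$ for all $m$. Under subsampling, one may instead let $D_m=\ell_mh_m^{d+1}y$ for all $m$. If $h_n+D_n\lesssim(n\lambda_n)^{-1/d}$, then $p_i(x)\to0$.
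\end{itemize}
\end{lemma}

\begin{proof}
If $x$ is warm, a seed has entered the bump, so (i) follows from \eqref{eq:seeds}. For (ii), a union bound over the subsample, with \eqref{eq:norm} and \eqref{eq:unbiased}, gives $p_i(x)\le2\ell_i\int_{B(x,L^2h_i)}f$.

For (iii), we show that a shrinking ball around $x$ stays free of weight. Let $m$ and $m'$ run over the $O(L)$ powers of two in $[m_0,n]$, and put
\[
\Delta_m=L^2\max_{m\le i<2m}h_i,\qquad N_m=\big\lceil L^{2d+2}(1+D_m/h_m)\big\rceil,\qquad \varrho_m=2\sum_{m'\ge m}N_{m'}\Delta_{m'} .
\]
Let $V_m=B(x,\varrho_m)$ and $E_m=\{S_m(V_m)=0\}$.

\smallskip
\textit{Size of the balls.} For fixed $n$, each of $D_m$, $m\lambda_mh_m^d$ and $m\lambda_mD_m^d$ is, within constant factors, proportional to a power of $m$. Each is $O(1)$ at $m=1$ and at $m=n$, hence also in between. Similarly $D_{m'}\lesssim D_m+D_n$ for $m'\ge m$, so $\varrho_m\lesssim L^{2d+5}(h_m+D_m+D_n)$. It follows that
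\begin{equation}\label{eq:cone}
V_m\subset\Gamma,\qquad |V_m|\lesssim m\lambda_m|V_m|\le L^C .
\end{equation}

\smallskip
\textit{One block of time.} Fix $m<n$ and write $\Delta=\Delta_m$. For $m\le i<2m$, let $\chi_i$ be the indicator that $E_m$ holds, that $\sigma>i$, and that none of $X_{m+1},\dots,X_i$ is a seed of positive weight in $V_m$. It is $\mathcal F_i^-$-measurable and nonincreasing in $i$. Define
\[
\pi_i(z)=\E\big[\chi_i\ind\{z\text{ is warm at time }i\}\big],\qquad u_i(z)=\E\big[\chi_iS_i(B(z,2\Delta))\big].
\]
Let $B(z,2\Delta)\subset V_m$. When $\chi_i=1$, all the weight in this ball is carried by particles $X_{j+1}$, $m\le j<i$, that landed at warm points. By \eqref{eq:unbiased},
\begin{equation}\label{eq:rec1}
u_i(z)\le y\sum_{m\le j<i}\int_{B(z,2\Delta)}\pi_j .
\end{equation}
If $z$ is also warm at time $i$, one of these particles lies in $B(z,\Delta)$, so its parent lies in $B(z,2\Delta)$. By \eqref{eq:unbiased} and \eqref{eq:norm},
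\begin{equation}\label{eq:rec2}
\pi_i(z)\le\sum_{m\le j<i}\E\big[\chi_jP_j^\circ(B(z,2\Delta))\big]\le\frac2m\sum_{m\le j<i}u_j(z).
\end{equation}
Under subsampling, a union bound over the $i$-th subsample gives in addition
\begin{equation}\label{eq:rec3}
\pi_i(z)\le2\ell_iu_i(z)/m .
\end{equation}
Start from $\pi_j\le1$ and iterate, using $\sum_{m\le j<i}(j-m)^a\le(i-m)^{a+1}/(a+1)$. Whenever $B(z,2k\Delta)\subset V_m$, combining \eqref{eq:rec1} with \eqref{eq:rec2} or with \eqref{eq:rec3} gives, respectively,
\[
\pi_i(z)\le\Big(\frac{Cy\Delta^d}m\Big)^k\frac{(i-m)^{2k}}{(2k)!},\qquad\qquad \pi_i(z)\le\Big(\frac{Cy\Delta^d\ell_m}m\Big)^k\frac{(i-m)^k}{k!}.
\]
These bounds are at most $(Cy\Delta^dm/k^2)^k$ and $(Cy\Delta^d\ell_m/k)^k$. For $z\in V_{2m}$ we may take $k=N_m$. The bound that matches the choice of $D_m$ then gives $\pi_i(z)\le e^{-N_m}\le e^{-L^2}$.

\smallskip
\textit{Summing over the blocks.} Suppose that $\sigma=\infty$ and that $E_m$ holds but $E_{2m}$ fails. Then, during $(m,2m]$, either a seed of positive weight lands in $V_m$, or all the $\chi_j$ equal $1$ and a particle that is not a seed lands in $V_{2m}$. The conditional density of such particles is at most $\|K\|_\infty h_j^{-d}\le Cn$, and it vanishes outside the warm points. By \eqref{eq:seeddensity} and \eqref{eq:cone},
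\[
\PP(\sigma=\infty,\ E_m\setminus E_{2m})\le C\omega m\lambda_m|V_m|+Cn^2|V_m|e^{-L^2}\le\omega L^C .
\]
On $\{\sigma=\infty\}$, the event $E_{m_0}$ holds and $x$ is not warm before time $m_0$. So, with probability tending to one, all the $E_m$ hold. Since $\varrho_{2m}\ge\Delta_m$, the event $E_{2m}$ prevents $x$ from being warm during $[m,2m)$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{th:exact}(ii)}\label{sec:lowerclt}

We use the notation $(\varphi,t)$ and $r$ of Section \ref{sec:translate}. Since $\alpha\ge\alpha_\varphi$, one of (F1)--(F5) holds. Fix $\xi$ with $1/2<\xi<\min\{1,(1+d/s)/2\}$. Let $B$ be the ball of center $x_n$ and volume $1/(n\lambda_n\omega^\xi)$, and let $R$ be its radius. In \eqref{eq:target} take
\[
y=\max\big(\lambda_n^t\omega^{1/2},R^s\big),
\]
so that $f=y$ on $B$. We claim that
\begin{equation}\label{eq:miss}
S_n(B)=o_\PP(ny|B|).
\end{equation}
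By \eqref{eq:seeds}, with probability tending to one no seed lands in $B$ up to time $n$. Up to time $\min(n,\sigma)$, the other particles bring to $B$ an expected weight of at most $y\sum_{i<n}\int_Bp_i$. So \eqref{eq:miss} holds whenever $\bar p:=\sup_{x\in B}n^{-1}\sum_{i<n}p_i(x)\to0$.

Under (F1), $y=R^s$ for large $n$, and Lemma \ref{lem:warm}(i) gives $\bar p\lesssim\omega^{1-\xi}\to0$. In the other cases we may assume that (F1) fails, so that $y=\lambda_n^t\omega^{1/2}$ for large $n$.

\begin{itemize}
\item Under (F2), $\lambda_n\le\lambda_n^t\lesssim r^2/(nh_n^{d+2})=\lambda_n(r/h_n)^{d+2}$, so $h_n\lesssim r$. Also $h_n(nh_n^dy)^{1/2}\lesssim r$. Lemma \ref{lem:warm}(iii) gives $\bar p\to0$.

\item Under (F3), we argue directly. On $B$, the conditional density of the particles that are not seeds is at most $Ch_n^{-d}P_i^\circ(\text{bump})$. By \eqref{eq:unbiased} and \eqref{eq:norm}, its expectation on $\{\sigma>i\}$ is at most $Ch_n^{-d}y^{1+d/s}\lesssim\lambda_n\omega^{(1+d/s)/2}$. The expected number of these particles in $B$, up to time $\min(n,\sigma)$, is thus $O(\omega^{(1+d/s)/2-\xi})$. Hence $\PP(S_n(B)=0)\to1$.

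\item Under (F4), Lemma \ref{lem:warm}(ii) and $\sum_{i\le n}h_i^d\asymp nh_n^d$ give
\[
\bar p\lesssim L^{2d}\ell_ny\min(h_n^d,y^{d/s})\lesssim L^{2d}\omega^{1/2}\to0 .
\]

\item If (F5) holds and (F4) fails, then $\ell_n\lambda_n^th_n^d\to\infty$, so $h_n\lesssim r$. Also $\ell_nh_n^{d+1}y\lesssim r$. Lemma \ref{lem:warm}(iii) gives $\bar p\to0$.
\end{itemize}
This proves \eqref{eq:miss}.

Let $T_ng=\sqrt n(I_n(g)-\int gf)$ and $g_n=\ind_B/(\sqrt n\,y|B|)$. By \eqref{eq:miss} and \eqref{eq:lln}, $T_ng_n\to-1$ in probability. On the other hand,
\[
\int g_n^2\varphi\le\frac{\lambda_n\omega^\xi}{y^2}\sup_B\varphi\lesssim\omega^{\xi-1/2}\to0 .
\]
Each $T_n$ is a linear map from $L^2(\varphi)$ to the space of random variables, endowed with convergence in probability. It is continuous, because $\E\sum_{i\le n}W_i|g(X_i)|=n\int|g|f\le Cn\|g\|_{L^2(\varphi)}$. We have just shown that the family $(T_n)$ is not equicontinuous.

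By the Banach--Steinhaus theorem \citep[Theorem 2.6]{rudin}, a pointwise bounded family of continuous linear maps from a Banach space to a topological vector space is equicontinuous. Hence there is $g\in L^2(\varphi)$ such that $(T_ng)$ is not bounded in probability. \qed

\medskip
This proof does not use $K(0)>0$. Suppose that $K$ vanishes near the origin, that $t=1/2$ and that $\alpha\ge2s\beta$. If (F1) fails, the bump has diameter $o(h_n)$, so only seeds can land in it up to time $n$. Thus \eqref{eq:miss} holds whether or not (F1) does. This proves the comment on the kernel in Section \ref{sec:comments}.

\subsection{Proof of Theorem \ref{th:unif}(ii)}

We show that a late seed creates a spike in $f_n$. Take $s=2$ and $\rho_1=\max(\rho_0,\alpha-\gamma)$, with $\rho_0$ as in \eqref{eq:rho}. Then $\rho_1>0$ and $\rho_1-(\alpha-\gamma)=\max(\zeta,0)$. Let $B$ be the ball of center $x_n$ and volume $c_0/(n\lambda_n\omega)$, where $c_0$ is a small constant, and let $R$ be its radius. In \eqref{eq:target} take $y=\max(n^{-\rho_1},R^2)$.

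We first check that $p_i\le1/2$ on $B$ for all $i<n$, when $n$ is large. If $\rho_1\ge2(1-\alpha)/d$, then $y=R^2$, and Lemma \ref{lem:warm}(i) gives $p_i\le Cc_0$. Otherwise $y=n^{-\rho_1}$. In that case $2\beta>\gamma$, since $2\beta\le\gamma$ would give $\rho_0=2(1-\alpha)/d$. Hence $y\le n^{-\rho_0}\asymp r^2/(nh_n^{d+2})$. Also $h_n\lesssim r$, because $\alpha\ge\gamma$. So Lemma \ref{lem:warm}(iii) applies.

Let $J$ count the times $i\in[n/2,n)$ such that $\sigma>i$ and $X_{i+1}$ lands at a point of $B$ that is not warm at time $i$. At such points $q_i\asymp\lambda_n\omega$, by \eqref{eq:policy} and \eqref{eq:seeddensity}. Therefore
\[
\E J\ge c\lambda_n\omega\sum_{n/2\le i<n}\int_B\big(\PP(\sigma>i)-p_i\big)\ge c .
\]
Each time $i$ is counted with conditional probability $O(1/n)$, so $\E J^2\le C$. It follows that $\PP(J\ge1)\ge(\E J)^2/\E J^2\ge c$.

A particle $X$ counted in $J$ has weight at least $cy/(\lambda_n\omega)$. Since $K(0)>0$, on the event $\{S_n\le2n\}$ we have
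\[
f_n(X)\ge\frac{cy}{n\lambda_nh_n^d\,\omega}.
\]
This is much larger than $f(X)=y$, because $n\lambda_nh_n^d\lesssim1$. Hence, with probability bounded away from zero,
\[
\|f_n-f\|_\infty\ge c\,n^{-\rho_1+\alpha-\gamma}/\omega\gg n^{-\max(\zeta,0)}\log n .
\]
This completes the proof. \qed

\end{document}
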